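\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\CN}{\mathcal C_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{The whole lower tail of the capacity of random interlacements\\ and exact asymptotics for non-intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
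We determine the lower tail of the capacity of the random interlacement set in a large box of $\Z^d$, $d\ge3$, at every scale from the typical fluctuations to the event that the box is vacant. The tail is first Gaussian and then stretched exponential, with an exponent set by the corners of the box. As an application, we find up to a factor $1+o(1)$ the probability that two independent interlacements do not meet in the box, for all pairs of intensities. We also show that under this conditioning they are close to two independent tilted interlacements.
\end{abstract}

\section{Introduction}

Random interlacements, constructed by Sznitman \cite{S10}, are a Poisson cloud of doubly infinite random walk paths in $\Z^d$, $d\ge3$. Their large deviations in a macroscopic box have been studied for disconnection \cite{LS14,S17,CN20}, for averages of local observables \cite{S19} and for covering \cite{LSh26}. This article concerns two problems introduced by Li and Zhuang \cite{LZ}: the lower tail of the capacity of the interlacement set, and the probability that two interlacements avoid each other.

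Let $B(x,r)$ be the closed $\ell^\infty$-ball in $\Z^d$. Put $K=B(0,N)$ and $c_*=\lim_N N^{2-d}\cp(K)$. For an interlacement set $\I^u$ at level $u$, and for two independent ones $\I_1^{u_1},\I_2^{u_2}$, let
\[
\CN=\cp(\I^u\cap K),\qquad E_N=\{\I_1^{u_1}\cap\I_2^{u_2}\cap K=\emptyset\}.
\]
Li and Zhuang proved that, for fixed $0<\lambda<c_*$,
\begin{equation}\label{eq:LZ}
\log\PP[\CN<\lambda N^{d-2}]\sim-\frac ud f(d\lambda)N^{d-2},\qquad \log\PP[E_N]\sim-\min\{u_1,u_2\}\,c_*N^{d-2},
\end{equation}
where $f$ is the value of a constraint problem for Brownian capacity. For $u_1>u_2$ they also showed that $\cp(\I_2^{u_2}\cap K)=o(N^{d-2})$ in probability given $E_N$. To our knowledge these are the best previous results on the two problems.

Our statements involve three objects. The first is the lattice version of their constraint problem,
\begin{equation}\label{eq:F}
F_N(s)=\min\{\cp(V):V\subset K,\ \cp(K\setminus V)\le\cp(K)-s\},\qquad 0\le s\le\cp(K).
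\end{equation}
The second is the degree of homogeneity $\alpha=\alpha(d)\in(0,2/3]$ of the positive harmonic function on $\R^d\setminus(-\infty,0]^d$ that vanishes on the boundary. It governs the charge density at a corner of a conducting cube; see \cite{F75} for $d=3$. We set
\[
\beta=\frac{d-2}{d-2+2\alpha},\qquad a=\min\{1,2\alpha\},\qquad a_*=\frac{4\alpha}{d-2+4\alpha}.
\]
The third is a half-space constant. With $X$ the discrete-time simple random walk and $\mathbb H=\{x\in\Z^d:x_1\le0\}$,
\begin{equation}\label{eq:theta}
\theta(u)=\frac{d-2}{2d}\,c_*\sum_{n\ge0}E_0\big[e^{-u\cp(X[0,n]\cap\mathbb H)};\,X_n\cdot\be_1=0\big]\in(0,\infty).
\end{equation}

The first theorem covers the entire lower tail of $\CN$.

\begin{theorem}\label{thm:tail}
Let $u>0$ and $\sigma_N^2=\Var(\CN)$.
\begin{itemize}
\item[(1)] We have $\cp(K)-\EE\CN\sim\theta(u)N^{d-3}$ and $\sigma_N^2\asymp N^{d-4}$, and $(\CN-\EE\CN)/\sigma_N$ converges in law to a standard normal variable.
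\item[(2)] For every sequence $t=t_N$ with $\sigma_N\ll t\le\EE\CN$,
\[
\log\PP[\CN\le\EE\CN-t]\sim-I_N(t),\qquad I_N(t)=\min_{0\le s\le t}\Big\{uF_N(s)+\frac{(t-s)^2}{2\sigma_N^2}\Big\}.
\]
\item[(3)] In this range $F_N(t)\asymp N^{d-2}(t/N^{d-2})^\beta$. With $t_*=N^{d-4+a_*}$, we have $I_N(t)\sim t^2/(2\sigma_N^2)$ if $t\ll t_*$, and $I_N(t)\sim uF_N(t)$ if $t\gg t_*$.
\end{itemize}
\end{theorem}

The first relation in \eqref{eq:LZ} concerns the case $t\asymp N^{d-2}$; see Remark~\ref{rem:f}. The second theorem removes the error $\exp(o(N^{d-2}))$ from the other relation. We write $\kappa_k$ for the $k$-th cumulant.

\begin{theorem}\label{thm:inter}
Let $u_1\ge u_2>0$, and take $\CN$ at level $u_1$. Let $k_0$ be the least integer $k\ge1$ with $(k-1)a>d-4$, so that $k_0=1$ for $d=3$ and $k_0=2$ for $d=4$. Then
\[
\PP[E_N]\sim\big(1+1_{\{u_1=u_2\}}\big)\exp\Big\{\sum_{k=1}^{k_0}\frac{(-u_2)^k}{k!}\kappa_k(\CN)\Big\}.
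\]
The exponent equals $-u_2\cp(K)+(u_2\theta(u_1)+o(1))N^{d-3}$. In particular, for $d=3$,
\[
\PP[E_N]\sim\big(1+1_{\{u_1=u_2\}}\big)\,e^{u_2\theta(u_1)}\,e^{-u_2\cp(K)}.
\]
\end{theorem}

Li and Zhuang asked whether the conditioned processes converge to tilted interlacements in local or mesoscopic distribution, and whether they are asymptotically independent. The third theorem answers both questions. Let $\omega_1,\omega_2$ be the point processes of trajectories behind $\I_1^{u_1},\I_2^{u_2}$. Let $\omega_1',\omega_2'$ be \emph{independent}, where $\omega_1'$ is an interlacement process at level $u_1$ and $\omega_2'$ is one at level $u_2$ with all trajectories meeting $K$ deleted. Thus $\omega_2'$ is an interlacement tilted, in the spirit of \cite{LS14}, by the probability of avoiding $K$.

\begin{theorem}\label{thm:law}
Let $u_1>u_2>0$. The law of $(\omega_1,\omega_2)$ given $E_N$ can be coupled with $(\omega_1',\omega_2')$ so that the following hold.
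\begin{itemize}
\item[(1)] For each finite $A\subset\Z^d$, except with probability $\cp(A)N^{-\alpha+o(1)}$, the trajectories visiting $A$ are the same in $\omega_i$ and in $\omega_i'$, for $i=1,2$.
\item[(2)] The number of trajectories by which the two pairs differ, and $\cp(\I_2^{u_2}\cap K)$, are $O(N^{d-3})$ in probability.
\item[(3)] The number of trajectories of $\omega_2$ meeting $K$ converges in law to a Poisson variable with mean $u_2\theta(u_1)$ if $d=3$. It is $(u_2\theta(u_1)+o(1))N^{d-3}$ in probability if $d\ge4$.
\end{itemize}
If $u_1=u_2$, the conditional law is within $O(N^{-\alpha})$ in total variation of the equal mixture of a law with these properties and its image under the exchange of $\omega_1$ and $\omega_2$.
\end{theorem}

For equal intensities, a symmetry breaking statement about local times is announced without proof in \cite{LZ}. The form of $I_N$ recalls the competition between Gaussian fluctuations and one big jump found by Nagaev \cite{N69}. Gaussian and non-Gaussian regimes also occur for the capacity of the range of a single walk \cite{AS,AP25}.

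The proofs do not use coarse graining or soft local times, which are the main tools of \cite{LZ}. The deficit $\cp(K)-\CN$ is the interlacement intensity of the paths that meet $K$ only at vacant sites. We split these paths according to the number of sites of $K$ they visit.

Paths visiting few sites produce the mean and the Gaussian term. We bound all cumulants of their contribution by a flow equation in $u$, following the approach of Brydges and Kennedy \cite{BK87} to Mayer series. For related expansions for Poisson grain models and for Widom--Rowlinson mixtures \cite{WR70}, see \cite{H05,JT}. The mean is computed with a lattice form of Rellich's identity.

Paths visiting many sites produce the term $uF_N$. If they contribute $s$, a greedy choice of few of them gives a vacant set of capacity almost $F_N(s)$, and we take a union bound over this choice. This adapts to capacity the fingerprint idea of Kleitman and Winston \cite{KW82}. The lower bound obtained by emptying an optimal set, and the passage from $\CN$ to $E_N$, are as in \cite{LZ}.

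Some questions remain. We determine $\sigma_N^2$ and $F_N$ only up to constant factors, we do not describe the minimizers in \eqref{eq:F}, and we treat only boxes.

Section~\ref{sec:2} contains notation and random walk estimates. Section~\ref{sec:3} treats the paths that visit few sites. Section~\ref{sec:4} studies $F_N$ and carries out the fingerprint procedure. The theorems are proved in Section~\ref{sec:5}.

Throughout, $N$ is large, and $c,C$ are positive constants that may vary and may depend on $d$ and the intensities. We write $A\ll B$ for $A=o(B)$, and $A\asymp B$ for $cB\le A\le CB$.

\section{Notation and some useful results}\label{sec:2}

Let $P_x$ be the law of $X$ started at $x$, and $P$ its transition operator. Let $H_A\ge0$ and $T_A$ be the entrance and exit times of $A$. We write $g$ for the Green function, $G$ for the operator with kernel $g$, $e_A$ for the equilibrium measure, $h_A=Ge_A=P_\cdot[H_A<\infty]$, and $\mathcal E(\varphi)=\langle\varphi,(1-P)\varphi\rangle$. We use the following standard facts; see \cite{LL10}. First, $g(0,x)=c_d|x|^{2-d}+O(|x|^{-d})$. Second, $\cp(B(x,r))\asymp r^{d-2}$ and $\cp(A)\ge c|A|^{1-2/d}\ge c|A|^{1/3}$. Third,
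\begin{equation}\label{eq:var}
\cp(A)=\max_{\operatorname{supp}\rho\subset A}\{2\langle\rho,1\rangle-\langle\rho,G\rho\rangle\}=\min\{\mathcal E(\varphi):\varphi=1\text{ on }A,\ \varphi\to0\text{ at }\infty\}.
\end{equation}

The interlacement process $\omega$ is Poisson with intensity $u\nu$, and $\nu$ is invariant under time reversal \cite{S10}. Parametrize the trajectories meeting a finite set $A$ so that they first enter $A$ at time $0$. Under $\nu$, the entrance point then has measure $e_A$. Given this point, the future is a simple random walk, and the past is an independent walk conditioned not to return to $A$. Splitting according to the order of the visits gives
\begin{gather}
J(A,B):=\nu(\text{meets }A\text{ and }B)\le2\langle e_B,h_A\rangle\le2\sum_{x\in B}h_A(x),\label{eq:J}\\
\nu(\text{visits }x_1,\dots,x_p)\le\sum_{\tau\in\mathfrak S_p}\prod_{i<p}g(x_{\tau(i)},x_{\tau(i+1)}).\label{eq:kac}
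\end{gather}

The \emph{trace} of a trajectory is the set $w$ of points of $K$ that it visits. Let $\mu$ be the image of $\nu$ on nonempty traces. For $A,V\subset K$ we have $\mu(w\cap A\ne\emptyset)=\cp(A)$, and hence
\[
m(V):=\mu(w\subset V)=\cp(K)-\cp(K\setminus V).
\]
Thus $F_N(s)=\min\{\cp(V):m(V)\ge s\}$. With $\V=K\setminus\I^u$, the deficit is
\[
D:=\cp(K)-\CN=m(\V),\qquad\text{and}\qquad\PP[w\subset\V]=e^{-u\cp(w)}.
\]
Let $L=\lfloor\log^7N\rfloor$. A trace is \emph{small} if $|w|\le L$ and \emph{large} otherwise. Let $\mu^-$ be the restriction of $\mu$ to small traces, and put $D^-=\mu^-(w\subset\V)$ and $D^+=D-D^-$. Since $\EE D^+\le\cp(K)e^{-cL^{1/3}}$ and $D\le\cp(K)$, for fixed $k$ and $j$ we have
\begin{equation}\label{eq:cumdiff}
\kappa_k(D)=\kappa_k(D^-)+O(N^{-j}).
\end{equation}

For $S\subset K$ and $0<\delta<1$, let $S^\delta=\{x\in K:h_S(x)>1-\delta\}\supset S$.

\begin{lemma}\label{lem:hull}
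For $S,A\subset K$, we have $\cp(S^\delta)\le\cp(S)/(1-\delta)$ and $\cp(S\cup A)\ge\cp(S)+\delta^2\cp(A\setminus S^\delta)$.
\end{lemma}
\begin{proof}
We have $(1-\delta)\cp(S^\delta)\le\langle e_{S^\delta},h_S\rangle=\langle h_{S^\delta},e_S\rangle\le\cp(S)$. For the second bound, take $\rho=e_S+\delta e_{A\setminus S^\delta}$ in \eqref{eq:var}.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\rho\ge1$ and $E\subset B(x,\rho)$ with $|E|\ge\rho^d/2$. From any point of $B(x,\rho)$, with probability at least $c$, the walk visits at least $c\rho^2$ points of $E$ before leaving $B(x,2\rho)$.
\end{lemma}
\begin{proof}
The number of such points has mean at least $c\rho^{2-d}|E|$. It is at most the exit time, whose second moment is at most $C\rho^4$. Apply the Paley--Zygmund inequality.
\end{proof}

For $1\le i\le d$, let $\Gamma_i=\R^d\setminus((-\infty,0]^i\times\R^{d-i})$. This cone carries a positive harmonic function $p_i$ that vanishes on its boundary and is homogeneous of some degree $\alpha_i$. We have $\alpha_1=1$, $\alpha_2=2/3$ and $\alpha_2\ge\dots\ge\alpha_d=\alpha>0$. We use the classical estimate, a consequence of the boundary Harnack principle, that for Brownian motion started at $x$ with $|x|\le R/2$,
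\begin{equation}\label{eq:cone}
\operatorname{Prob}[\text{it reaches }\{|y|=R\}\text{ before leaving }\Gamma_i]\asymp p_i(x)R^{-\alpha_i}.
\end{equation}

\begin{lemma}\label{lem:quarter}
We have $\alpha_3>1/4$.
\end{lemma}
\begin{proof}
The number $\alpha_3(\alpha_3+1)$ is the first Dirichlet eigenvalue of the sphere $\mathbb S^2$ with an octant removed. Let $\vartheta$ be the angle from the axis of the octant, and $\varphi=1+\frac13\log\frac{1-\cos\vartheta}2$. On the closure of the domain, $\cos\vartheta\le\sqrt{2/3}$, so $0<\varphi\le1$. Moreover $-\Delta_{\mathbb S^2}\varphi=1/3\ge\varphi/3$. Since $\varphi$ is a positive supersolution, the eigenvalue is at least $1/3>5/16$.
\end{proof}

It follows that $d+4\alpha>4$ in all dimensions, and so $a_*<a$. We fix
\[
0<\gamma<\min\{1/6,\ \alpha_3-1/4,\ \alpha,\ a-a_*\},\qquad \lambda_0=N^{a-\gamma},\quad\lambda_*=N^{a_*},\quad s_0=N^{\gamma-2\alpha}.
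\]
These choices give
\begin{equation}\label{eq:scales}
\lambda_0\gg\max\{\lambda_*,N^{(4-d)/2}\},\qquad s_0\ll\min\{N^{-\alpha},N^{(d-4)/2}\}.
\end{equation}

For $x\in K$, let $q_1\le\dots\le q_d$ be the numbers $N+1-|x_i|$ in increasing order, with $q_4=\infty$ if $d=3$. Define
\[
W_\rho(x)=(1\vee\rho/q_2)^{1/2-\gamma}(1\vee\rho/q_3)^{1/4}(1\vee\rho/q_4)^{1/4}.
\]
For $x\in\Z^d$, let $\phi_k(x)=P_x[H_{B(0,N-k)}=\infty]$. Let $v=(N,\dots,N)$.

\begin{lemma}\label{lem:escape}
\begin{itemize}
\item[(a)] For $0\le k\le L$ and all $x$, we have $\phi_k(x)\le C((\dist(x,K)+L)/N)^\alpha$.
\item[(b)] If $L\le\rho\le N$, $y\in B(v,2\rho)$ and $y_1\ge N+\rho$, then $\phi_0(y)\ge c(\rho/N)^\alpha$.
\item[(c)] If $1\le k\le L$, $1\le\rho\le N/2$, $x\in K$ and $q_1\le k$, then
\[
P_x[T_{B(x,\rho)}<H_{B(0,N-k)}]\le Ck\rho^{-1}W_\rho(x).
\]
\end{itemize}
\end{lemma}
\begin{proof}
By strong approximation \cite[Theorem 7.1.1]{LL10}, the walk can be coupled with a Brownian motion so that, except with probability $CN^{-2}$, they stay within distance $C\log N$ until they have travelled a distance $CN$.

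For each $z\in B(0,N-k)$, the box $B(0,N-k)$ contains the part within $B(z,N-k)$ of an orthant with apex $z$. Take $z$ nearest to $x$ and shift this orthant inwards by $C\log N$. Then \eqref{eq:cone} gives (a).

The box $K$ lies in an orthant with apex $v$. Shift it outwards by $C\log N$. By \eqref{eq:cone}, the walk from $y$ reaches distance $10N$ from $v$ before hitting $K$ with probability at least $c(\rho/N)^\alpha$. It then avoids $K$ forever with probability at least $c$. This gives (b).

For (c), let $\alpha'<\alpha_i$. A walk started within distance $t\ge1$ of the edge $\{0\}^i\times\Z^{d-i}$ travels a distance $R\ge t$ inside $\Gamma_i$ with probability at most $C(t/R)^{\alpha'}$. Indeed, by \eqref{eq:cone} and the invariance principle, there is $\Theta>1$ such that, for all large $t$, the walk crosses from distance $t$ to distance $\Theta t$ of a given point of the edge, inside $\Gamma_i$, with probability at most $\Theta^{-\alpha'}$. It remains to iterate. For $i=1$, the gambler's ruin estimate allows $\alpha'=1$.

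We may assume $\rho\ge k$. Put $t_i=\min\{q_i+k,\rho\}$. Suppose $i\le3$ and $t_{i+1}\ge100t_i$. Then, inside $B(x,t_{i+1}/2)$, the complement of $B(0,N-k)$ is a copy of $\Gamma_i$ whose edge is within distance $t_i$ of $x$. Between the scales $t_4$ and $\rho$ we use the orthant from the proof of (a). By the strong Markov property, the probability in (c) is at most
\[
C\,\frac{t_1}{t_2}\Big(\frac{t_2}{t_3}\Big)^{1/2+\gamma}\Big(\frac{t_3}{t_4}\Big)^{1/4+\gamma}\Big(\frac{t_4}{\rho}\Big)^{\gamma}\le Ck\rho^{-1}W_\rho(x).\qedhere
\]
\end{proof}

Let $\pi_k(x)=\mu(x\in w,\ |w|\le k)$, $\pi=\pi_L$ and $\eps_N=\sup_{\Z^d}G\pi$. By \eqref{eq:J}, for every finite $A\subset\Z^d$,
\begin{equation}\label{eq:JA}
\int J(A,w)\,\mu^-(dw)\le2\langle\pi,h_A\rangle\le2\eps_N\cp(A).
\end{equation}

\begin{lemma}\label{lem:pi}
We have $\pi(K)\le N^{d-3+o(1)}$, $\eps_N\le N^{-a+o(1)}$, and $\langle\pi_k,G\pi_k\rangle\le Ck^6N^{d-4}$ for $1\le k\le L$.
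\end{lemma}
\begin{proof}
A path that enters $B(0,N-k)$ and then leaves $K$ visits more than $k$ points of $K$. Decomposing a trajectory at its first visit to $x$, we get $\pi_k(x)\le\phi_k(x)^2$, which vanishes unless $q_1\le k$. By Lemma~\ref{lem:escape}(a) and (c), for $1\le\rho\le N/2$,
\begin{equation}\label{eq:pi}
\pi_k(x)\le Ck^2\rho^{-2}\big((\rho+L)/N\big)^{2\alpha}\,W_\rho(x)^2\,1_{\{q_1\le k\}}.
\end{equation}
The function $W_\rho^21_{\{q_1\le k\}}$ is bounded by a sum of at most $d^4$ products of functions of single coordinates. In each product, one factor is $1\{N+1-|x_i|\le k\}$. Up to three others have the form $(1\vee\rho/(N+1-|x_j|))^\tau$, with $\tau=1-2\gamma,\frac12,\frac12$, and the rest equal $1$. Since each $\tau<1$, for all $z$ we have
\[
\pi(B(z,\rho))\le L^C\rho^{d-3}(\rho/N)^{2\alpha}.
\]
This gives the first bound. Multiplying by $\rho^{2-d}$ and summing over dyadic $\rho$ gives the second.

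For the third, use \eqref{eq:pi} at the scale $N/2$. Partition $K$ into boxes $Q$ of side $\rho\le N$, and put $n=N/\rho$. For a product function, the sum of the squared masses of the boxes factorizes over the coordinates. The indicator contributes at most $Ck^2$. The exponents $\tau=1-2\gamma$, $\frac12$ and $0$ contribute at most $C\rho^2n^{2-4\gamma}$, $C\rho^2n\log(2n)$ and $C\rho^2n$, respectively. Hence
\[
\rho^{2-d}\sum_Q\pi_k(Q)^2\le Ck^6N^{d-4}\,n^{-4\gamma}\log^2(2n).
\]
The energy is at most a constant times the sum of the left side over dyadic $\rho$.
\end{proof}

\section{Small traces and the cumulant expansion}\label{sec:3}

We start with the first two moments of the deficit.

\begin{proposition}\label{prop:mean}
We have $\EE D\sim\theta(u)N^{d-3}$ and $\Var(D)\asymp N^{d-4}$.
\end{proposition}
\begin{proof}
Write $e=e_K$. Since $\phi_0=1-Ge$ vanishes on $K$, for $x\in K$ we have
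\[
\sum_ix_i\big(\phi_0(x+\be_i)-\phi_0(x-\be_i)\big)=N\sum_{y\sim x}\phi_0(y)=2dNe(x).
\]
Multiply by $e(x)$ and sum over $x$. The function $b_i(z)=g(0,z-\be_i)-g(0,z+\be_i)$ is odd, so symmetrizing gives
\[
2dN\sum_xe(x)^2=\frac12\sum_{x,y}e(x)e(y)\sum_i(x_i-y_i)\,b_i(x-y).
\]
The asymptotics of $g$ give $\sum_iz_ib_i(z)=2(d-2)g(0,z)+O((1+|z|)^{1-d})$. The error kernel has row sums $O(\log N)$ on the boundary of $K$, so it contributes $O(\log N)\sum e^2$. As $\langle e,Ge\rangle=\cp(K)$,
\begin{equation}\label{eq:rellich}
\sum_xe(x)^2\sim\frac{d-2}{2d}\,c_*N^{d-3}.
\end{equation}
Also $e\le\phi_1\le CN^{-1}W_N$ on the boundary of $K$, so for fixed $\eps>0$,
\begin{equation}\label{eq:edge}
\sum_{x:\,q_2\le2\eps N}e(x)^2\le C\eps^{2\gamma}N^{d-3}.
\end{equation}

Decomposing at the last visit to $K$, we have
\[
\EE D=\sum_{n\ge0}\langle e,M_ne\rangle,\qquad M_n(x,y)=E_x\big[e^{-u\cp(X[0,n]\cap K)};X_n=y\big]\quad(x,y\in K).
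\]
The kernels $M_n$ are symmetric. The expected time spent in $K$ while $|X[0,n]\cap K|\le k$ is at most $kg(0,0)$. Hence the row sums of $\sum_nM_n$ are bounded, and the same argument shows that \eqref{eq:theta} converges. Moreover, for any $j$,
\[
\sum_{n>n_0}\sum_yM_n(x,y)\le C\sum_{k>j}ke^{-ck^{1/3}}+Cj\,P_x\big[|X[0,n_0]\cap K|\le j\big].
\]
By Lemma~\ref{lem:dense}, applied at many scales, the last probability tends to $0$ as $n_0\to\infty$, uniformly in $x\in K$ and in large $N$. By the Schur test, the terms $n>n_0$ therefore contribute an arbitrarily small multiple of $N^{d-3}$. By the Schur test and \eqref{eq:edge}, so do the terms with $n\le n_0$ and $q_2(x)\le\eps N$, when $\eps$ is small.

In the remaining terms, the walk sees $K$ as a half-space. The odd reflection of $\phi_0$ across the face containing $x$ is bounded and harmonic in $B(x,\eps N/2)$. Its second differences near $x$ are thus $O(N^{-2})$, so $e(y)=e(x)+O(N^{-2})$ for the points $y$ of the face within distance $n_0$. The resulting error is $O(N^{-2}\cp(K))=O(N^{d-4})$. Now use \eqref{eq:rellich} and \eqref{eq:edge}, and let $\eps\to0$ and $n_0\to\infty$. This gives the mean.

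For the variance, put $p(w)=e^{-u\cp(w)}$. Then
\[
\Var(D)=\iint p(w)p(w')\big(e^{uJ(w,w')}-1\big)\,\mu(dw)\mu(dw'),
\]
and the same holds for $D^-$ with $\mu^-$. The integrand is at most $uJe^{-u\cp(w\cup w')}\le uJ\sqrt{p(w)p(w')}$. By \eqref{eq:J}, $\Var(D^-)\le2u\langle\tilde\pi,G\tilde\pi\rangle$ with $\tilde\pi=\sum_{k\le L}e^{-ck^{1/3}}\pi_k$. Lemma~\ref{lem:pi}, the triangle inequality for the energy norm and \eqref{eq:cumdiff} give $\Var(D)\le CN^{d-4}$.

Conversely, let $y(z)=\int1_{\{w\cap z\ne\emptyset\}}p(w)\mu(dw)$. Then $\int y\,d\mu=\int\cp(w)p(w)\mu(dw)\ge c\,\EE D$. Therefore
\[
\Var(D)\ge u\int y^2d\mu\ge\frac{c(\EE D)^2}{\cp(K)}\ge cN^{d-4}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:cum}
For all $k\ge2$, we have $|\kappa_k(D^-)|\le C\,k!\,\langle\pi,G\pi\rangle\,(CL\eps_N)^{k-2}$, with $C$ independent of $k$ and $N$.
\end{proposition}
\begin{proof}
Fix traces $w_1,\dots,w_k$. For $B\subset\{1,\dots,k\}$, let $w_B=\bigcup_{i\in B}w_i$, and let $\kappa^u(B)$ be the joint cumulant at level $u$ of the indicators $1\{w_i\subset\V\}$, $i\in B$. In the commutative algebra generated by $t_1,\dots,t_k$ with $t_i^2=0$, put $t^B=\prod_{i\in B}t_i$ and
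\[
Z=\sum_Be^{-u\cp(w_B)}t^B,\qquad\text{so that}\qquad\log Z=\sum_{B\ne\emptyset}\kappa^u(B)t^B.
\]
For a trace $z$, let $\Pi_z$ be the algebra homomorphism that sets $t_i=0$ whenever $w_i$ meets $z$. Then $\partial_uZ=\int(\Pi_zZ-Z)\mu(dz)$, and hence
\[
\partial_u\log Z=\int\big(e^{\Pi_z\log Z-\log Z}-1\big)\mu(dz).
\]
Let $[k]=\{1,\dots,k\}$. Taking the coefficient of $t^{[k]}$, we obtain a sum over the partitions $\mathcal P$ of $[k]$:
\[
\partial_u\kappa^u([k])=\sum_{\mathcal P}(-1)^{|\mathcal P|}\mu(z\text{ meets every }w_B,\ B\in\mathcal P)\prod_{B\in\mathcal P}\kappa^u(B).
\]
The partition with one block contributes the damping term $-\cp(w_{[k]})\kappa^u([k])$. For $k\ge2$ we have $\kappa^0([k])=0$, so
\begin{equation}\label{eq:flow}
|\kappa^u([k])|\le\int_0^u\sum_{|\mathcal P|\ge2}\mu(z\text{ meets every }w_B,\ B\in\mathcal P)\prod_{B\in\mathcal P}|\kappa^\tau(B)|\,d\tau.
\end{equation}

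Let $Y(z)=\sum_{x\in z}\pi(x)$, which bounds $\mu^-(w\cap z\ne\emptyset)$. Use \eqref{eq:kac} and sum over the points from the ends of each chain inwards. For $q\ge1$ and $p\ge2$, this gives
\begin{equation}\label{eq:Y}
\int_{z\ni x}Y^qd\mu\le(q+1)!\,\eps_N^q,\qquad\int Y^pd\mu\le p!\,\langle\pi,G\pi\rangle\,\eps_N^{p-2}.
\end{equation}
Define
\[
b_k(u)=\frac1{(k-1)!}\max_{|w_1|\le L}\int|\kappa^u([k])|\,\mu^-(dw_2)\cdots\mu^-(dw_k).
\]
For fixed $z$, integrating over a block of size $j$ that must meet $z$ gives at most $j!\,b_jY(z)$. In \eqref{eq:flow}, let the block containing $1$ have size $j_0$, so that it covers at most $j_0L$ points. Let the other blocks have sizes $j_1,\dots,j_q$. Counting partitions and using \eqref{eq:Y}, we get
\[
b_k(u)\le\int_0^u\sum_{q\ge1}(q+1)\eps_N^q\sum_{j_0+\dots+j_q=k}Lj_0\,b_{j_0}(\tau)\cdots b_{j_q}(\tau)\,d\tau.
\]

We claim that $b_k(u)\le A(u)^{k-1}/k^2$ for all $u$, where $A(u)=C_1\eps_N(1+Lu)$ and $C_1$ is a large constant. This holds for $k=1$. Iterating the bound $\sum_{i+j=k}i^{-1}j^{-2}\le C/k$, the induction hypothesis gives
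\[
b_k(u)\le\frac Lk\int_0^u\sum_{q\ge1}(q+1)(C\eps_N)^qA^{k-1-q}d\tau\le\frac{C'L\eps_N}k\int_0^uA^{k-2}d\tau\le\frac{C'A(u)^{k-1}}{C_1k(k-1)},
\]
provided $C_1\ge2C$. The claim follows if also $C_1\ge2C'$.

Finally, integrate \eqref{eq:flow} over all $k$ traces, and use the second bound in \eqref{eq:Y}. Since $\eps_N\le A(u)$,
\[
\frac{|\kappa_k(D^-)|}{k!}\le u\langle\pi,G\pi\rangle\sum_{p=2}^k\binom{k-1}{p-1}A(u)^{k-p}\eps_N^{p-2}\le u\langle\pi,G\pi\rangle\,2^{k-1}A(u)^{k-2}.\qedhere
\]
\end{proof}

Let $\Lambda(\lambda)=\log\EE e^{\lambda D^-}$. By Lemma~\ref{lem:pi}, $L\eps_N\lambda_0\le N^{-\gamma+o(1)}$. The cumulant series therefore converges on a disc of radius much larger than $\lambda_0$, and by analyticity it equals $\Lambda$ there. Using Proposition~\ref{prop:mean} and \eqref{eq:cumdiff}, we get, uniformly in $|\lambda|\le\lambda_0$,
\begin{equation}\label{eq:mgf}
\Lambda(\lambda)=\sum_{k\ge1}\frac{\lambda^k}{k!}\kappa_k(D^-)=\lambda\EE D^-+(1+o(1))\frac{\lambda^2\sigma_N^2}2.
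\end{equation}
The G\"artner--Ellis theorem then gives
\begin{equation}\label{eq:mdp}
\log\PP[D^-\ge\EE D^-+x]\sim-\frac{x^2}{2\sigma_N^2}\qquad\text{for }\sigma_N\ll x\ll\lambda_0\sigma_N^2.
\end{equation}

We also need the measure tilted by $e^{\lambda D^-}$. For $\lambda\ge0$, let $\eta$ be a Poisson process independent of $\omega$, with intensity $\lambda\nu$ restricted to trajectories with a small nonempty trace. Let $\bar\eta$ be the union of these traces, and let $\QQ_\lambda$ be the law of $(\omega,\eta)$ conditioned on $\bar\eta\subset\V$. Under $\QQ_\lambda$:
\begin{itemize}
\item $\omega$ has density $e^{\lambda D^--\Lambda(\lambda)}$ with respect to $\PP$;
\item given $\omega$, the traces of $\eta$ are Poisson with intensity $\lambda1_{\{w\subset\V\}}\mu^-(dw)$;
\item given $\eta$, the process $\omega$ is Poisson with intensity $u\nu$ restricted to trajectories avoiding $\bar\eta$.
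\end{itemize}

\begin{lemma}\label{lem:vacant}
Uniformly in $0\le\lambda\le\lambda_0$ and $S\subset K$, we have $\QQ_\lambda[S\subset\V]\le e^{-(u-o(1))\cp(S)}$.
\end{lemma}
\begin{proof}
Enumerate $S$ as $x_1,x_2,\dots$, and let $S_i=\{x_1,\dots,x_i\}$. Put $\Delta_i=\cp(S_i)-\cp(S_{i-1})$ and
\[
J_i(A)=\mu(z\ni x_i,\ z\cap S_{i-1}=\emptyset,\ z\cap A\ne\emptyset)\le\Delta_i\le1.
\]
Conditioning on $\eta$ gives the equality below. The inequality uses the subadditivity of $J_i$ and the fact that, given $\omega$, the traces of $\eta$ have intensity at most $\lambda\mu^-$:
\[
\QQ_\lambda[x_i\in\V\mid S_{i-1}\subset\V]=e^{-u\Delta_i}\,\EE_{\QQ_\lambda}\big[e^{uJ_i(\bar\eta)}\mid S_{i-1}\subset\V\big]\le e^{-u\Delta_i}\Big(1+C\lambda\int J_i\,d\mu^-\Big).
\]
Multiply over $i$. Since $\sum_iJ_i(w)=J(S,w)$, by \eqref{eq:JA} the product is at most $e^{-(u-C\lambda\eps_N)\cp(S)}$.
\end{proof}

\section{Basic properties of $F_N$ and the fingerprint procedure}\label{sec:4}

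Let $\Psi(r)=r^{d-2}(r/N)^{2\alpha}$, and let $r(s)$ solve $\Psi(r)=s$. Then $r(s)^{d-2}=N^{d-2}(s/N^{d-2})^\beta$, and $r(s)\gg N^{\gamma/d}$ for $s\ge s_0/2$. The next lemma bounds the mass of the traces that lie in, or almost in, a set of given capacity.

\begin{lemma}\label{lem:confined}
Let $r\ge N^{\gamma/d}$, and let $U\subset K$ satisfy $\cp(U)\le r^{d-2}$.
\begin{itemize}
\item[(1)] If $\dist(x,K)\le2r$, then $P_x[H_{K\setminus U}=\infty]\le C(r/N)^\alpha$. Moreover, $m(U)\le C\Psi(r)$.
\item[(2)] For fixed $\delta>0$ and large $N$,
\[
\mu(w\cap U\ne\emptyset,\ |w\setminus U|\le L)\le m(U^\delta)+N^{-c}\Psi(r).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the event that the walk visits at most $L$ points of $K$ after its last visit to $U$. If it never visits $U$, we count along the whole path. Let $b$ be the maximum of $P_x[\mathcal A]$ over $\dist(x,K)\le2r$.

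Take $T=\lceil C_2r^2\rceil$. The probability of visiting $U$ at or after time $T$ is
\[
E_x[h_U(X_T)]\le C\cp(U)T^{1-d/2}\le1/2,
\]
if $C_2$ is large. If there is such a visit, we restart the walk at the first one. If there is none, $\mathcal A$ forces the walk to avoid $B(0,N-L)$ from time $T$ on. Hence $b\le\max_xE_x[\phi_L(X_T)]+b/2$, and Lemma~\ref{lem:escape}(a) gives
\[
b\le C(r/N)^\alpha.
\]
The event $\mathcal B$ that the walk visits at most $L$ points of $K\setminus U$ is contained in $\mathcal A$. This proves the first bound in (1).

Call a trajectory meeting $U$ \emph{fresh} if it visits at most $L$ points of $K$ before its first visit to $U$. By time reversal, the fresh trajectories have mass $\sum_xe_U(x)P_x[\mathcal A]\le b\cp(U)$. A trajectory whose trace lies in $U$ is fresh, and its future from the first visit to $U$ satisfies $\mathcal B$. Thus $m(U)\le b^2\cp(U)$, which completes (1).

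For (2), we show that
\begin{equation}\label{eq:wiener}
P_x[\mathcal B]\le N^{-c}b\qquad\text{for }x\in K\setminus U^\delta.
\end{equation}
Consider the radii $\rho_j=4^jL$ with $2\rho_j\le\min\{r,N\}$. Their number $n$ is at least $c\log N$. For each $j$, either $U$ or $K\setminus U$ has at least $\rho_j^d/2$ points in $B(x,\rho_j)$. If this were true of $U$ for half of the indices, Lemma~\ref{lem:dense} would give $1-h_U(x)\le(1-c)^{n/2}<\delta$, contrary to $x\notin U^\delta$. So it is true of $K\setminus U$ for half of the indices. By Lemma~\ref{lem:dense} again, except with probability $(1-c)^{n/2}$, the walk visits more than $L$ points of $K\setminus U$ before leaving the largest of the boxes $B(x,2\rho_j)$. The strong Markov property at that exit time gives \eqref{eq:wiener}.

Now take a trajectory counted in (2) whose trace is not contained in $U^\delta$. It visits $K\setminus U^\delta$ after its first visit to $U$, or before its last one. By time reversal, the two cases have the same mass. In the first case the trajectory is fresh, and its future from the first such visit satisfies $\mathcal B$. The total mass is therefore at most $2b\cp(U)\cdot N^{-c}b$, which proves (2).
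\end{proof}

We extend $F_N$ by setting $F_N(s)=\cp(K)$ for $s>\cp(K)$.

\begin{proposition}\label{prop:F}
Uniformly in $s_0/2\le s\le\cp(K)$, the following hold.
\begin{itemize}
\item[(1)] $F_N(s)\asymp r(s)^{d-2}$.
\item[(2)] For each $\delta>0$ there is $\eps>0$ such that $F_N((1+\eps)s)\le(1+\delta)F_N(s)$ for large $N$.
\item[(3)] $F_N(s)\ge s$, and $F_N(s)\ge(1+c)s$ if $s\le\frac34\cp(K)$.
\end{itemize}
\end{proposition}
\begin{proof}
The lower bound in (1) is Lemma~\ref{lem:confined}(1), applied with $r$ a small multiple of $r(s)$.

For the upper bound and for (2), we enlarge a given set. Fix $\zeta\in(0,1)$ and $C_0\ge1$. Let $N^{\gamma/d}\le r\le C_0N$, and let $V\subset K$ satisfy $\cp(V)\le r^{d-2}$. We claim that some $V'\subset K$ satisfies
\begin{equation}\label{eq:enlarge}
\cp(V')\le\cp(V)+C\zeta r^{d-2},\qquad m(V')\ge\min\{\cp(K),\ m(V)+c\zeta^{d+4}\Psi(r)\},
\end{equation}
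where the constants may depend on $C_0$ but not on $\zeta$.

Put $A=K\setminus V$. If $\cp(A)<\zeta r^{d-2}$, take $V'=K$. Otherwise, we first find a box of radius at most $Cr$ whose $e_A$-mass is at least $c\zeta r^{d-2}(r/N)^\alpha$. Let $R$ be a large constant. If $Rr>N$, the box $K$ will do. If $Rr\le N$, take $B=B(v,Rr)$ and $\psi=1-h_A$. Then $\psi\ge\phi_0$ and $(P-1)\psi=e_A$. From $x\in B(v,r)$, the walk leaves $B$ through the face $\{y_1>N+Rr\}$ with probability bounded below independently of $R$. By Lemma~\ref{lem:escape}(b) and Lemma~\ref{lem:confined}(1),
\[
\sum_{y\in B}g(x,y)e_A(y)\ge E_x[\psi(X_{T_B})]-\psi(x)\ge(cR^\alpha-C)(r/N)^\alpha\ge(r/N)^\alpha,
\]
if $R$ is large. Averaging over $x\in B(v,r)$ gives $e_A(B)\ge cr^{d-2}(r/N)^\alpha$, as required.

By the pigeonhole principle, some box $Q=B(z,\rho)$ with $\rho=\lceil\zeta r\rceil$ has
\[
e_A(Q)\ge c\zeta^{d+1}r^{d-2}(r/N)^\alpha.
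\]
Let $V'=V\cup(B(z,2\rho)\cap K)$. The first bound in \eqref{eq:enlarge} follows from subadditivity. Choose $0\le\chi\le1$ equal to $1$ on $Q$ and to $0$ off $B(z,2\rho)$, with $\mathcal E(\chi)\le C\rho^{d-2}$. For $\tau>0$, the test function $h_A-\tau\chi$ in \eqref{eq:var} gives
\[
\cp(K\setminus V')\le\cp(A)-2\tau e_A(Q)+C\tau^2\rho^{d-2}.
\]
Optimizing in $\tau$, we get $m(V')-m(V)\ge ce_A(Q)^2\rho^{2-d}$. This proves \eqref{eq:enlarge}.

For the upper bound in (1), apply \eqref{eq:enlarge} with $V=\emptyset$, $\zeta=1/2$, $C_0=1$ and $r$ a large multiple of $r(s)$. If this $r$ exceeds $N$, use $F_N(s)\le\cp(K)$ instead. For (2), apply \eqref{eq:enlarge} with $V$ optimal for $s$, $r^{d-2}=F_N(s)$ and $\zeta$ small; by (1), $\Psi(r)\asymp s$.

For (3), note that $g\ge cN^{2-d}$ on $K\times K$. Hence
\[
\cp(V)-m(V)=J(V,K\setminus V)\ge\langle e_V,h_{K\setminus V}\rangle\ge cN^{2-d}\cp(V)\cp(K\setminus V).
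\]
So $\cp(V)\ge m(V)$ always, and $\cp(V)\ge(1+c)m(V)$ if $m(V)\le\frac78\cp(K)$. If $m(V)>\frac78\cp(K)$ and $s\le\frac34\cp(K)$, then $\cp(V)\ge\frac76s$.
\end{proof}

We can now bound the contribution of the large traces.

\begin{proposition}\label{prop:finger}
Uniformly in $0\le\lambda\le\lambda_0$ and $s_0\le s\le\cp(K)$,
\[
\QQ_\lambda[D^+\ge s]\le\exp\{-(1-o(1))uF_N(s)\}.
\]
\end{proposition}
\begin{proof}
Fix $\delta>0$. By Proposition~\ref{prop:F}(2), choose $\eps<1/4$ with $F_N((1-2\eps)s)\ge(1-\delta)F_N(s)$. Put $b=(1-\delta)^3F_N(s)$ and $M=\log^2N$. Call a trace $w$ \emph{useful} for $S$ if $\cp(S\cup w)\ge\cp(S)+M$.

Let $S\subset K$ satisfy $\cp(S)<b$, and put $U=S^\delta$. By Lemma~\ref{lem:hull}, $\cp(U^\delta)<F_N((1-2\eps)s)$, so $m(U^\delta)<(1-2\eps)s$. If $w$ is not useful, the same lemma gives $\cp(w\setminus U)<M/\delta^2$, so
\[
|w\setminus U|\le CM^3\delta^{-6}\le L.
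\]
If $w$ is also large, it must then meet $U$. Apply Lemma~\ref{lem:confined}(2) with $r^{d-2}=F_N(s)$, for which $\Psi(r)\le Cs$. It shows that the large traces that are not useful have mass at most $(1-\eps)s$. Consequently, on $\{D^+\ge s\}$, for every $S\subset K$ with $\cp(S)<b$,
\begin{equation}\label{eq:useful}
\mu(w\subset\V,\ w\text{ is useful for }S)\ge\eps s\ge N^{-2}.
\end{equation}

On this event, start from $S_0=\emptyset$. As long as $\cp(S_{i-1})<b$, draw $w_i$ from $\mu$ conditioned on the set in \eqref{eq:useful} with $S=S_{i-1}$, and put $S_i=S_{i-1}\cup w_i$. The procedure stops after $k\le1+b/M$ steps, with $S_k\subset\V$ and $\cp(S_k)\ge b$. We call $(w_1,\dots,w_k)$ the fingerprint. On sequences of length $k$, its law has density at most $N^{2k}$ with respect to $\mu^{\otimes k}$. Since this law has total mass one,
\[
1_{\{D^+\ge s\}}\le\sum_{1\le k\le1+b/M}N^{2k}\int1_{\{\cp(w_1\cup\dots\cup w_k)\ge b\}}\,1_{\{w_1\cup\dots\cup w_k\subset\V\}}\,d\mu^{\otimes k}.
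\]
Take expectations and use Lemma~\ref{lem:vacant}:
\[
\QQ_\lambda[D^+\ge s]\le\exp\{C(1+b/M)\log N-(u-o(1))b\}.
\]
Since $b\ge N^c$ and $M\gg\log N$, the first term in the exponent is $o(b)$. Let $\delta\to0$.
\end{proof}

\section{Proof of Theorems \ref{thm:tail}, \ref{thm:inter} and \ref{thm:law}}\label{sec:5}

We write $\sigma=\sigma_N$ and $I=I_N$. The event in Theorem~\ref{thm:tail}(2) is $\{D\ge\EE D+t\}$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}(1) and (3)]
The mean and the variance are given by Proposition~\ref{prop:mean}. The central limit theorem follows from \eqref{eq:mgf} with $\lambda=\tau/\sigma$ for fixed $\tau\in\R$, which \eqref{eq:scales} allows, together with $\EE D^+=o(\sigma)$.

Since $s_0\ll\sigma$, Proposition~\ref{prop:F}(1) gives the order of $F_N(t)$. Thus
\[
\frac{F_N(t)}t\asymp\lambda_*\Big(\frac{t_*}t\Big)^{1-\beta},\qquad\frac t{\sigma^2}\asymp\lambda_*\frac t{t_*}.
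\]
If $t\ll t_*$, the minimizer $s$ in $I(t)$ is therefore $o(t)$. If $t\gg t_*$, it is $(1-o(1))t$. With Proposition~\ref{prop:F}(2), this proves (3).
\end{proof}

We record three properties of $I$, for $\sigma\ll t\le2\cp(K)$. By the last display,
\begin{equation}\label{eq:Ibound}
1\ll I(t)\le C\lambda_*t.
\end{equation}
Also, for each $\delta>0$ there is $\eps>0$ such that, for large $N$,
\begin{equation}\label{eq:Ireg}
I((1+\eps)t)\le(1+\delta)I(t).
\end{equation}
To see this, let $s$ be the minimizer for $t$. If $s\ge s_0$, replace it by $(1+\eps)s$ and use Proposition~\ref{prop:F}(2). If $s<s_0$, replace it by $0$ and use $s_0=o(t)$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:tail}(2)]
Fix $\eps\in(0,1)$. Let $s$ be the minimizer for $t'=(1+\eps)t$, and put $x=t'-s$. If $s\ge\cp(K)$, use $\PP[\CN=0]=e^{-u\cp(K)}\ge e^{-I(t')}$.

Otherwise let $V$ be optimal for $F_N(s)$. By \eqref{eq:Ibound},
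\[
\mu^-(w\subset V)\le\langle\pi,h_V\rangle\le\eps_N\cp(V)\le C\eps_N\lambda_*t=o(t).
\]
Hence $D^+\ge s-o(t)$ on $\{V\subset\V\}$. For large $N$, the event $\{D\ge\EE D+t\}$ thus contains
\[
\{V\subset\V\}\cap\{D^-\ge\EE D^-+x-\eps t/2\}.
\]
Both events are decreasing in $\omega$. By the Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{LP}, the probability of their intersection is at least the product of their probabilities. The first has probability $e^{-uF_N(s)}$.

If $x\le\eps t/4$, the second has probability $1-o(1)$ by Chebyshev's inequality. If $x>\eps t/4$, then $x\gg\sigma$. Moreover $x^2/(2\sigma^2)\le C\lambda_*t$ gives $x\le C\lambda_*\sigma^2/\eps\ll\lambda_0\sigma^2$, so \eqref{eq:mdp} applies. In all cases,
\[
\log\PP[D\ge\EE D+t]\ge-(1+o(1))I(t').
\]
Let $\eps\to0$ and use \eqref{eq:Ireg}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tail}(2)]
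Let $x\ge0$, $0\le\lambda\le\lambda_0$ and $s\in\{0\}\cup[s_0,\cp(K)]$. By \eqref{eq:mgf} and Proposition~\ref{prop:finger},
\begin{align}
\PP[D^-\ge\EE D^-+x,\ D^+\ge s]&\le e^{\Lambda(\lambda)-\lambda(\EE D^-+x)}\,\QQ_\lambda[D^+\ge s]\notag\\
&\le\exp\Big\{-\lambda x+(1+o(1))\frac{\lambda^2\sigma^2}2-(1-o(1))uF_N(s)\Big\}.\label{eq:joint}
\end{align}
For $\lambda=0$, the same bound holds without the condition on $D^-$. Fix an integer $n\ge2$, and put $\eps=1/n$.

Suppose first that $t\le\lambda_0\sigma^2$. On $\{D\ge\EE D+t\}$, either $D^+\ge t$, or for some $0\le j<n$ we have
\[
D^+\ge j\eps t\qquad\text{and}\qquad D^-\ge\EE D^-+(1-\eps)t-j\eps t.
\]
Apply \eqref{eq:joint} with $\lambda=0$ to the first event, and with $\lambda=x/\sigma^2$ to the others. Each of these $n+1$ events has probability at most $\exp\{-(1-o(1))I((1-\eps)t)\}$.

Suppose next that $t>\lambda_0\sigma^2$. Then either $D^+\ge(1-\eps)t$ or $D^-\ge\EE D^-+\eps t$. The first event obeys the same bound. By \eqref{eq:joint} with $s=0$ and $\lambda=\eps\lambda_0$, the second has probability at most $e^{-\eps^2\lambda_0t/3}$. This is negligible, because $\lambda_0t\gg I(t)$ by \eqref{eq:Ibound}.

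In both cases we conclude by letting $n\to\infty$ and using \eqref{eq:Ibound} and \eqref{eq:Ireg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inter}]
Define $D$, $D^\pm$ and $\Lambda$ from $\omega_1$, with $u=u_1$. Put $\QQ=\QQ_{u_2}$ and
\[
Z_N=e^{-u_2\cp(K)+\Lambda(u_2)}\ge e^{-u_2\cp(K)}.
\]
Let $\mathcal S_i$ be the event that no trajectory of $\omega_i$ has a large trace. Conditioning on $\omega_1$ gives, for every event $\mathcal A$ determined by $\omega_1$,
\begin{equation}\label{eq:Z}
\PP[E_N\cap\mathcal S_2]=Z_N,\qquad\PP[E_N\cap\mathcal A]=Z_N\,\EE_\QQ\big[e^{u_2D^+};\mathcal A\big].
\end{equation}

Let $s_1=\cp(K)$ if $u_1>u_2$, and $s_1=\frac34\cp(K)$ if $u_1=u_2$. By Proposition~\ref{prop:F}, for $s_0\le s\le s_1$ we have
\[
u_1F_N(s)-u_2s\ge cF_N(s)\ge N^c.
\]
Split $[s_0,s_1]$ into intervals of length at most one, and apply Proposition~\ref{prop:finger}. This gives
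\begin{equation}\label{eq:main}
\PP[E_N,\ D^+\le s_1]\le Z_N\big(e^{u_2s_0}+e^{-N^c}\big)=Z_N(1+O(s_0)).
\end{equation}
If $u_1>u_2$, then \eqref{eq:Z} and \eqref{eq:main} show that $\PP[E_N]=Z_N(1+O(s_0))$.

Now let $u_1=u_2=u$. The probability that $D^+>s_1$ holds for both $\omega_1$ and $\omega_2$ is at most $e^{-(3/2-o(1))u\cp(K)}$. This follows from independence, Proposition~\ref{prop:finger} with $\lambda=0$, and $F_N(s_1)\ge s_1$. By symmetry and \eqref{eq:main}, $\PP[E_N]\le2Z_N(1+O(s_0))$. On the other hand, the small traces have mass at most $\pi(K)=o(\cp(K))$, so
\[
\PP[\mathcal S_1\cap\mathcal S_2]=e^{-(2-o(1))u\cp(K)}.
\]
Hence $\PP[E_N\cap(\mathcal S_1\cup\mathcal S_2)]=2Z_N(1+O(s_0))$. In both cases we have shown that
\begin{equation}\label{eq:exact}
\PP[E_N]=\big(1+1_{\{u_1=u_2\}}\big)Z_N\,(1+O(s_0)).
\end{equation}

By Proposition~\ref{prop:cum} and Lemma~\ref{lem:pi}, the terms with $k>k_0$ in the series for $\Lambda(u_2)$ sum to at most $N^{d-4-(k_0-1)a+o(1)}=o(1)$ in absolute value. In the other terms, \eqref{eq:cumdiff} lets us replace $D^-$ by $D=\cp(K)-\CN$. This gives the first formula. The expansion of the exponent follows from \eqref{eq:mgf} and Proposition~\ref{prop:mean}.
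\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Given $E_N\cap\mathcal S_2$, the pair $(\omega_1,\omega_2)$ has the law of $(\omega,\eta+\omega_2')$, where $(\omega,\eta)$ has law $\QQ$ and $\omega_2'$ is independent of it. By \eqref{eq:Z} and \eqref{eq:exact}, this law is within $O(s_0)$ in total variation of the law given $E_N$ when $u_1>u_2$. When $u_1=u_2$, the same is true of its symmetrization, because $\PP[\mathcal S_1\cap\mathcal S_2]=O(s_0Z_N)$. Since $s_0\ll N^{-\alpha}$, it suffices to prove (1)--(3) for this law.

Sample $\eta$ from its $\QQ$-marginal, independently of $(\omega_1',\omega_2')$. Let $\omega_1$ be $\omega_1'$ with the trajectories meeting $\bar\eta$ deleted, and let $\omega_2=\omega_2'+\eta$. This is the required coupling.

By \eqref{eq:JA}, the expected number of deleted trajectories that visit $A$ is at most $2u_1u_2\eps_N\cp(A)$. A trajectory of $\eta$ that visits $A$ meets $K$ at or after its first visit to $A$, or at or before its last one. It also avoids $B(0,N-L)$. By time reversal and the strong Markov property, the expected number of such trajectories is at most
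\[
2u_2\cp(A)\max_K\phi_L\le C\cp(A)(L/N)^\alpha.
\]
Since $a\ge\alpha$, this proves (1).

By Lemma~\ref{lem:vacant}, the mean measure of the traces of $\eta$ is at most $u_2e^{-u_1\cp(w)/2}\mu^-(dw)$. Using Proposition~\ref{prop:mean} at level $u_1/4$, we get
\[
\EE_\QQ\big[|\eta|+\cp(\bar\eta)\big]\le C\int e^{-u_1\cp(w)/4}\mu(dw)\le CN^{d-3}.
\]
Given $\eta$, the number of deleted trajectories has mean $u_1\cp(\bar\eta)$. This proves (2).

Finally, given $\omega_1$, the number $|\eta|$ is Poisson with mean $u_2D^-$. By Proposition~\ref{prop:cum}, under $\QQ$ the variable $D^-$ has mean $\Lambda'(u_2)=\EE D^-+O(N^{d-4})$ and variance $\Lambda''(u_2)=O(N^{d-4})$. So $N^{3-d}D^-\to\theta(u_1)$ in $\QQ$-probability, which proves (3).
\end{proof}

\begin{remark}\label{rem:f}
Comparing Theorem~\ref{thm:tail} with \eqref{eq:LZ} shows that
\[
N^{2-d}F_N\big(\cp(K)-\lambda N^{d-2}\big)\to f(d\lambda)/d\qquad\text{for }0<\lambda<c_*.
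\]
Proposition~\ref{prop:F}(1) then gives the order of the rate function of Li and Zhuang near its zero: $f(dc_*-\tau)\asymp\tau^\beta$ as $\tau\downarrow0$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AP25} A. Adhikari and J. Park. Capacity of the range of random walk: moderate deviations in dimensions 4 and 5. arXiv:2507.05585.
\bibitem{AS} A. Asselah and B. Schapira. Deviations for the capacity of the range of a random walk. arXiv:1807.02325.
\bibitem{BK87} D. C. Brydges and T. Kennedy. Mayer expansions and the Hamilton--Jacobi equation. \emph{J. Stat. Phys.} 48 (1987).
\bibitem{CN20} A. Chiarini and M. Nitzschner. Entropic repulsion for the occupation-time field of random interlacements conditioned on disconnection. \emph{Ann. Probab.} 48 (2020).
\bibitem{F75} G. Fichera. Asymptotic behaviour of the electric field and density of the electric charge in the neighbourhood of singular points of a conducting surface. \emph{Russian Math. Surveys} 30 (1975).
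\bibitem{H05} L. Heinrich. Large deviations of the empirical volume fraction for stationary Poisson grain models. arXiv:math/0503479.
\bibitem{JT} S. Jansen and D. Tsagkarogiannis. Cluster expansions with renormalized activities and applications to colloids. arXiv:1903.01825.
\bibitem{KW82} D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41 (1982).
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LL10} G. F. Lawler and V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{LSh26} X. Li and J. Shi. Phase transitions in the hard-wall large deviations for the Gaussian free field. arXiv:2611.14448.
\bibitem{LS14} X. Li and A.-S. Sznitman. A lower bound for disconnection by random interlacements. \emph{Electron. J. Probab.} 19 (2014).
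\bibitem{LZ} X. Li and Z. Zhuang. On large deviations and intersection of random interlacements. arXiv:2205.13953.
\bibitem{N69} A. V. Nagaev. Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold. I. \emph{Theory Probab. Appl.} 14 (1969).
\bibitem{S10} A.-S. Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010).
\bibitem{S17} A.-S. Sznitman. Disconnection, random walks, and random interlacements. \emph{Probab. Theory Related Fields} 167 (2017).
\bibitem{S19} A.-S. Sznitman. On bulk deviations for the local behavior of random interlacements. arXiv:1906.05809.
\bibitem{WR70} B. Widom and J. S. Rowlinson. New model for the study of liquid--vapor phase transitions. \emph{J. Chem. Phys.} 52 (1970).
\end{thebibliography}

\end{document}
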